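\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notes}[theorem]{Remarks}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ind}{[\Cl(K):\Po(K)]}

\begin{document}

\title{CM-Fields With Large P\'olya Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The P\'olya index of a number field $K$ is the index of its P\'olya group $\Po(K)$ in its class group $\Cl(K)$. We show that the P\'olya index of every CM-field is at least $c\,d_K^{1/40}$, where $d_K$ is the absolute discriminant and $c>0$ is an effective absolute constant. Hence only finitely many CM-fields have a given P\'olya index. This removes the normality, solvability, and degree hypotheses from a theorem of Akbary and Maarefparvar. The best exponent is exactly $1/4$ in each fixed degree $2n\geq4$, and it is smaller than $1/4$ when the degree may grow. For non-Galois fields and for effectivity, we use the recent quasi-Riemann hypothesis of Cureton and Thorner. We also prove that $\#\Po(K)$ divides the narrow genus number of every abelian field $K$, and we determine all imaginary abelian fields with P\'olya index one. There are exactly $290$ of them.
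\end{abstract}
\maketitle

\section{Introduction}

Gauss expected that only finitely many negative discriminants have one class in each genus, and Chowla \cite{Chowla} proved this. There are $65$ classically known imaginary quadratic fields with this property. Weinberger \cite{Weinberger} showed that any further such field $\Q(\sqrt{-D})$ has $D>2\cdot10^{11}$, and that its $L$-function must vanish in $[1-1/(4\log D),1)$.

The problem extends to any abelian number field $K$. The \emph{genus field} $\Gamma_K$ is the largest abelian number field that contains $K$ and is unramified over $K$ at all places, and $g_K=[\Gamma_K:K]$ is the \emph{genus number}. Allowing ramification at infinity gives the \emph{narrow genus number} $g_K^+$, which equals $g_K$ if $K$ is imaginary or has odd degree. The genus number divides the class number $h_K$. Louboutin \cite{Louboutin} proved that $g_K=h_K$ for only finitely many imaginary abelian fields, and Chang and Kwon \cite{CK} completed the list of the non-quadratic ones.

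We study a different extension of the problem. For a number field $K$ and a prime power $q$, let $\Pi_q(K)$ be the product of the prime ideals of $K$ of norm $q$. The classes of these ideals generate the \emph{P\'olya group} $\Po(K)\subseteq\Cl(K)$, and $\ind$ is the \emph{P\'olya index}. For an imaginary quadratic field this index is the number of classes in each genus. Emmelin \cite{Emmelin} obtained a finiteness theorem for P\'olya groups of imaginary abelian fields.

For a CM-field $K$ with maximal totally real subfield $K^+$, write $h_K^-=h_K/h_{K^+}$ and $d_K=d_{K^+}^2f$. Let $e_p$ be the largest ramification index of a prime of $K$ above $p$. The following is \cite[Theorem 1.9]{AM}.

\begin{theorem}[Akbary--Maarefparvar]\label{thm:AM}
Let $\epsilon>0$. In any infinite family of CM-fields with solvable normal closures, $(h_K^-)^\epsilon/\prod_{p\mid f}e_p$ tends to infinity with $d_K$. If the non-abelian members of the family have bounded degree, then also
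\begin{equation}\label{eq:limit}
\frac{(h_K^-)^\epsilon}{\prod_{p\mid d_K}e_p}\rightarrow\infty,\quad\text{as}\quad d_K\rightarrow\infty.
\end{equation}
Both statements are effective outside the degrees $2$ and $4$.
\end{theorem}

They deduce that a given P\'olya index occurs finitely often among the CM-fields that are Galois, solvable, and either abelian or of bounded degree \cite[Corollary 1.11]{AM}. They also note that Artin's conjecture would remove solvability. We remove all three restrictions. To treat every CM-field effectively we use the following result from the preprint \cite[Theorem 1.1]{CT}, which builds on work of OpenAI. Liu \cite{Liu} obtains a larger half-plane.

\begin{theorem}[Cureton--Thorner]\label{thm:CT}
For every number field $K$, the function $\zeta_K(s)$ has no zero with $\Re s>31/32$.
\end{theorem}

Our first result describes the growth of the P\'olya index.

\begin{theorem}\label{thm:main}
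In the family of all CM-fields $K$, with $[K:\Q]=2n$, the following hold.
\begin{itemize}
\item[(i)] There is an effective absolute constant $c>0$ such that
\[
h_K^-\geq c\,d_K^{1/40}\qquad\text{and}\qquad \ind\geq c\,d_K^{1/40}.
\]
\item[(ii)] For every $\epsilon>0$ there is an effective constant $c(\epsilon)>0$ such that
\[
\ind\geq c(\epsilon)^n\,d_K^{1/4-\epsilon}f^{1/4}.
\]
\item[(iii)] For each fixed $n\geq2$,
\[
\liminf_{d_K\rightarrow\infty}\frac{\log\ind}{\log d_K}=\frac14 .
\]
\item[(iv)] If $n$ is unrestricted, this lower limit is strictly smaller than $1/4$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
The limit \eqref{eq:limit} holds, effectively, in the family of all CM-fields. For each $t\geq1$ there are only finitely many CM-fields of P\'olya index $t$, and they satisfy $d_K\leq(t/c)^{40}$.
\end{corollary}

\begin{notes}
(i) For Galois CM-fields, for CM-fields with solvable normal closure, and for CM-fields of bounded degree, these statements hold without Theorem \ref{thm:CT}, with ineffective constants (Remark \ref{rem:classical}). In particular, classical results suffice to remove the degree hypothesis from Theorem \ref{thm:AM}.

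(ii) By Theorem \ref{thm:main}(iv), the factor $c(\epsilon)^n$ cannot be replaced by a constant. We do not determine the best exponent that is uniform in $n$. It lies in $[1/40,1/4)$.
\end{notes}

Akbary and Maarefparvar ask for the complete list of imaginary abelian fields with $\Po(K)=\Cl(K)$. They settle the non-quadratic cyclic, bi-quadratic, and tri-quadratic cases \cite[Theorem 1.12]{AM}, after checking $\#\Po(K)\mid g_K$ separately in each. We prove this divisibility in general.

\begin{theorem}\label{thm:div}
For every abelian number field $K$, the degree $[K:\Q]$ divides $\#H^1(\Gal(K/\Q),U_K)$. Equivalently, $\#\Po(K)$ divides $g_K^+$.
\end{theorem}

This leads to a criterion that involves no units. For an abelian field $F$ and a prime $\ell$, let $F^{(\ell)}$ be the largest subfield of $F$ of $\ell$-power degree.

\begin{theorem}\label{thm:crit}
An imaginary abelian field $K$ satisfies $\Po(K)=\Cl(K)$ if and only if $g_K=h_K$ and, for each prime $\ell\mid g_K$, either $K^{(\ell)}$ is cyclic or some rational prime has only one prime above it in $\Gamma_K^{(\ell)}$.
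\end{theorem}

With this criterion we answer the question for all abelian fields.

\begin{theorem}\label{thm:class}
There are exactly $290$ imaginary abelian fields $K$ with $\Po(K)=\Cl(K)$. They are
\begin{itemize}
\item[(i)] the $172$ fields of class number one, determined by Yamamura \cite{Yamamura};
\item[(ii)] the $56$ quadratic fields with $g_K=h_K>1$, listed in \cite[Table 1]{AM};
\item[(iii)] the $37$ non-quadratic cyclic fields in the last column of Table \ref{tab:cyclic};
\item[(iv)] the $25$ non-cyclic fields in Tables \ref{tab:two} and \ref{tab:twelve}.
\end{itemize}
\end{theorem}

Theorem \ref{thm:CT} enters here only to exclude Weinberger's possible extra quadratic field. The determination of the $225$ non-quadratic fields is independent of it. The non-abelian CM-fields of P\'olya index one are finite in number by Corollary \ref{cor:main}, but we do not list them.

Our lower bound for $h_K^-$ follows the method of Stark \cite{Stark} and Odlyzko \cite{Odlyzko1}, with the small primes treated as in Tsfasman--Vl\u{a}du\c{t} \cite{TV}. That a zero-free half-plane makes Stark's method effective is known; see \cite{Banks}. We pass from $h_K^-$ to the P\'olya index by a comparison that needs no Galois hypothesis. Theorem \ref{thm:div} comes from applying Suzuki's generalization of Hilbert's Theorem 94 \cite{Suzuki} to the module of all logarithms of units.

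Section \ref{two} contains the algebraic results, including Theorems \ref{thm:div} and \ref{thm:crit}. Section \ref{three} proves Theorem \ref{thm:main} and its corollary. Section \ref{four} proves Theorem \ref{thm:class}, and Section \ref{five} contains the tables.

\medskip
\noindent\textbf{Notation.} We write $d_K$, $\cO_K$, $U_K$, and $w_K$ for the absolute discriminant, the ring of integers, the unit group, and the number of roots of unity of $K$. The Hasse unit index of a CM-field is $W_K\in\{1,2\}$. Tate cohomology is denoted by $\widehat H^i$, and $I_G$ is the augmentation ideal of $\Z[G]$. The rank of a finite abelian group is its least number of generators.

\section{P\'olya groups, genus numbers, and relative class numbers}\label{two}

Let $K$ be an abelian field with Galois group $G$ and group of Dirichlet characters $X$. Let $X_p$ be the group of $p$-components of the characters in $X$. Then $\#X_p=e_p$, and the narrow genus field has character group $\widetilde X=\prod_pX_p$. The formulas of Leopoldt and Zantema (see \cite[Theorems 2.1 and 2.2]{AM}) state that
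\begin{equation}\label{eq:LZ}
g_K^+=\frac{\prod_pe_p}{[K:\Q]},\qquad \#\Po(K)=\frac{\prod_pe_p}{\#H^1(G,U_K)}.
\end{equation}
We use the group-theoretic form of the main theorem of \cite{Suzuki}.

\begin{theorem}[Suzuki]\label{thm:Suzuki}
Let $E$ be a finite group and $A$ a subgroup containing its commutator subgroup. Then $[E:A]$ divides the order of the kernel of the transfer $E^{\rm ab}\rightarrow A^{\rm ab}$.
\end{theorem}

The translation of transfer kernels into module cohomology is due to Suzuki and to Gruenberg and Weiss \cite{GW}. We prove the version that we need.

\begin{lemma}\label{lem:module}
Let $G$ be a finite abelian group and $M$ a finitely generated $\Z[G]$-module with $\Q\otimes M\simeq\Q[G]/\Q$. Then $\#G$ divides $\#H^1(G,M)$.
\end{lemma}

\begin{proof}
Assume $G\neq1$. Put $N_G=\sum_{g\in G}g$ and $J=\Z[G]/\Z N_G$. For any module $Y$, dimension shifting gives $\widehat H^i(G,Y\otimes J)\simeq\widehat H^{i+1}(G,Y)$ and $\widehat H^{i+1}(G,Y\otimes I_G)\simeq\widehat H^i(G,Y)$.

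The character of $M_1=M\otimes J^{\otimes3}$ equals $(-1)^4=1$ at every $g\ne1$. Hence $\Q\otimes M_1\simeq\Q\oplus\Q[G]^m$ for some $m\geq0$. Let $C$ be the quotient of $M_1$ by a free submodule of rank $m$. It has the same Tate cohomology as $M_1$, and $C/C_{\rm tors}\simeq\Z$ with trivial action. Setting $B=C\otimes I_G$ and $A=C_{\rm tors}\otimes I_G$, we obtain an exact sequence
\[
0\rightarrow A\rightarrow B\xrightarrow{\ \pi\ }I_G\rightarrow0,
\]
in which $A$ is finite and $\widehat H^{-1}(G,B)\simeq\widehat H^{-2}(G,C)\simeq H^1(G,M)$.

Let $E=\{(b,g)\in B\rtimes G:\pi(b)=g-1\}$. This is a finite group with $E/A\simeq G$. The crossed homomorphism $d(b,g)=b$ defines a $\Z[E]$-linear map
\[
I_E/I_AI_E\rightarrow B,\qquad x-1\mapsto d(x),
\]
compatible with the projections of both sides onto $I_G$. On the left, the kernel of the projection consists of the classes of $a-1$ with $a\in A$, and $a-1$ maps to $a$. So the map is an isomorphism. Taking coinvariants, $d$ induces $E^{\rm ab}\simeq I_E/I_E^2\simeq B/I_GB$.

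Choose $u_g\in E$ above each $g\in G$. The transfer to $A$ of an element $x\in E$ above $\bar x\in G$ is
\[
\prod_{g}u_gxu_{g\bar x}^{-1}=\sum_g\bigl(d(u_g)+g\,d(x)-d(u_{g\bar x})\bigr)=N_G\,d(x).
\]
Thus the kernel of the transfer is $\widehat H^{-1}(G,B)$, and Theorem \ref{thm:Suzuki} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
The two assertions are equivalent by \eqref{eq:LZ}. If $K$ is real, Dirichlet's unit theorem shows that Lemma \ref{lem:module} applies to $U_K$.

Let $K$ be imaginary, with complex conjugation $\kappa\in G$. The map $\exp:K\otimes\R\rightarrow(K\otimes\R)^\times$ is surjective and $G$-equivariant. Its kernel $T$ is induced from the $\langle\kappa\rangle$-module $2\pi i\Z$. For $M=\exp^{-1}(U_K)$ we have an exact sequence
\[
0\rightarrow T\rightarrow M\rightarrow U_K\rightarrow0.
\]
Each odd character of $G$ occurs once in $\mathbb{C}\otimes T$, each nontrivial even character occurs once in $\mathbb{C}\otimes U_K$, and no others occur. Hence $\#G\mid\#H^1(G,M)$ by Lemma \ref{lem:module}.

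Shapiro's lemma gives $H^1(G,T)\simeq\Z/2\Z$ and $H^2(G,T)=0$. Moreover $M^G=\{x\in\R:e^x=\pm1\}=0$. The cohomology sequence is therefore
\[
0\rightarrow\{\pm1\}\rightarrow\Z/2\Z\rightarrow H^1(G,M)\rightarrow H^1(G,U_K)\rightarrow0,
\]
and $H^1(G,M)\simeq H^1(G,U_K)$.
\end{proof}

We next compute the P\'olya group when the genus field is the Hilbert class field.

\begin{lemma}\label{lem:artin}
Let $K$ be an abelian field with $g_K=h_K$. Put $\widetilde G=\Gal(\Gamma_K/\Q)$ and $A=\Gal(\Gamma_K/K)$. Let $D_p\subseteq\widetilde G$ be the decomposition group of $p$, and let $r_p=[\widetilde G:D_pA]$.
\begin{itemize}
\item[(i)] Every subfield $F$ of $K$ satisfies $g_F=h_F$.
\item[(ii)] The Artin isomorphism $\Cl(K)\simeq A$ maps $\Po(K)$ onto the subgroup generated by the groups $(D_p\cap A)^{r_p}$.
\item[(iii)] We have $\Po(K)=\Cl(K)$ if and only if $\Po(K^{(\ell)})=\Cl(K^{(\ell)})$ for every prime $\ell$.
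\end{itemize}
\end{lemma}

\begin{proof}
(i) The equality $g_K=h_K$ says that the Hilbert class field of $K$ is abelian over $\Q$. That field contains the Hilbert class field of $F$.

(ii) There are $r_p$ primes of $K$ above $p$. They have the same norm and the same Frobenius element in $A$, which generates $D_p\cap A$.

(iii) The description by characters shows that $\Gamma_K^{(\ell)}$ is the genus field of $K^{(\ell)}$. Now take $\ell$-parts in (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
By Theorem \ref{thm:div}, $\Po(K)=\Cl(K)$ forces $g_K=h_K$, so assume this equality. By Lemma \ref{lem:artin}(iii), it suffices to consider $F=K^{(\ell)}$ for each $\ell\mid g_K$. We use the notation of that lemma for $F$, so that $\widetilde G$ is an $\ell$-group and $A\neq1$.

The field $F$ is imaginary or of odd degree. If it is cyclic, then $\#\Po(F)=g_F=h_F$ by \cite[Proposition 2.4]{AM}. If $D_p=\widetilde G$ for some $p$, then $\Po(F)=\Cl(F)$ by Lemma \ref{lem:artin}(ii).

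Conversely, suppose that $\Po(F)=\Cl(F)$ and that $G=\widetilde G/A$ is not cyclic. Let $S=\{p:r_p=1\}$. The primes outside $S$ contribute only subgroups of $A^\ell$. Hence the groups $D_p\cap A$ with $p\in S$ generate $A$, and $S$ is not empty.

Let $p\in S$ be odd. As a quotient of $\Q_p^\times$, the group $D_p$ has rank at most $2$. The surjection $D_p/D_p^\ell\rightarrow G/G^\ell$ is therefore bijective, and so $D_p\cap A\subseteq\widetilde G^\ell$. Take $p_0=2$ if $2\in S$, and any $p_0\in S$ otherwise. Then $A\subseteq D_{p_0}\widetilde G^\ell$, so that $\widetilde G=D_{p_0}A=D_{p_0}\widetilde G^\ell$. This gives $D_{p_0}=\widetilde G$.
\end{proof}

Zantema's formula is not available for non-Galois fields. The following comparison replaces it. The idea of part (ii), to use primes with a prescribed splitting pattern, comes from the study of non-Galois P\'olya groups in \cite{Zantema} and \cite{CH}.

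\begin{proposition}\label{prop:compare}
Let $K$ be a CM-field with normal closure $\widetilde K$.
\begin{itemize}
\item[(i)] For every $\epsilon>0$ we have $\ind\gg_\epsilon h_K^-f^{-\epsilon}$, with an effective constant.
\item[(ii)] If some $\sigma\in\Gal(\widetilde K/K)$ fixes exactly two embeddings of $K$ in $\widetilde K$, then
\[
\ind\leq2[\widetilde K:K^+]\,h_K^-.
\]
\end{itemize}
\end{proposition}

\begin{proof}
(i) Complex conjugation fixes $\Pi_q(K)$. Hence $\Pi_q(K)$ is an ideal extended from $K^+$ times the product $\mathfrak r_q$ of the primes of norm $q$ that ramify over $K^+$. Also $\mathfrak r_q^2$ is extended from $K^+$. If $q_1,\dots,q_s$ are the distinct $q$ with $\mathfrak r_q\neq\cO_K$, it follows that $\#\Po(K)\leq2^sh_{K^+}$. The product $q_1\cdots q_s$ divides $f$, and at most $2^{1/\epsilon}$ of its factors satisfy $q_j^\epsilon<2$. Thus $2^s\ll_\epsilon f^\epsilon$.

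(ii) Let $H$ be the Hilbert class field of $K^+$ and $M$ the normal closure of $HK$. By Chebotarev's theorem, each extension $\tau$ of $\sigma$ to $M$ is the Frobenius element of an unramified prime $\mathfrak P$ of $M$, say above $p$. Then $K$ has exactly two primes of norm $p$, namely $\mathfrak P\cap K$ and its complex conjugate. So $\Pi_p(K)=\p\cO_K$, where $\p=\mathfrak P\cap K^+$ has Artin symbol $\tau|_H$.

Consequently, the subgroup of $\Cl(K^+)\simeq\Gal(H/K^+)$ that extends into $\Po(K)$ contains a coset of the image of $\Gal(M/\widetilde K)$. Its index is therefore at most $[\widetilde K:K^+]$. Finally, the kernel of $\Cl(K^+)\rightarrow\Cl(K)$ has order at most $2$ by \cite[Theorem 10.3]{Washington}.
\end{proof}

\section{Proofs of the finiteness results}\label{three}

In this section $K$ is a CM-field of degree $2n$, $k=K^+$, and $\cL=\log d_K$. Minkowski's bound gives $n\leq\cL$. Put $L(s)=\zeta_K(s)/\zeta_k(s)$ and
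\[
\Lambda(s)=(d_kf)^{s/2}G_\infty(s)^nL(s),\qquad G_\infty(s)=\pi^{-(s+1)/2}\,\Gamma\Bigl(\frac{s+1}2\Bigr).
\]
Here $G_\infty(1)=1/\pi$, and $-1\leq G_\infty'/G_\infty\leq0$ on $[1,2]$. The class number formula reads
\begin{equation}\label{eq:cnf}
h_K^-=W_Kw_K2^{-n}\Lambda(1).
\end{equation}
By \cite[Lemma 3]{Stark}, $\zeta_K$ has at most one zero $\beta$ with $|1-\beta|<1/(4\cL)$, and such a zero is real and simple. Let $\nu=1-\beta$ if it exists, and $\nu=1/(4\cL)$ otherwise. Theorem \ref{thm:CT} gives, effectively,
\begin{equation}\label{eq:nu}
\nu\gg_\epsilon d_K^{-\epsilon}.
\end{equation}

\begin{remark}\label{rem:classical}
This is the only use of Theorem \ref{thm:CT} in this section. If $\beta$ is a zero of the zeta function of a quadratic subfield, then \eqref{eq:nu} follows, ineffectively, from Siegel's theorem. This is always so when $K$ is Galois \cite[Theorem 3]{Stark}. It is so for any $K$ when $\nu<(4(2n)!\,\cL)^{-1}$ \cite[Lemma 8]{Stark}. By \cite{Murty}, it is also so when $K$ has solvable normal closure and $\nu<\cL^{-1}\exp(-C\log^22n)$, for a suitable absolute $C$. Since $n\leq\cL$, this proves \eqref{eq:nu} for Galois fields, fields of bounded degree, and fields with solvable normal closure.
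\end{remark}

\begin{lemma}\label{lem:stark}
The function $\Lambda$ is increasing on $[1,2]$. For $0<\epsilon\leq1$ we have, with an effective absolute constant,
\[
h_K^-\gg\nu\,d_K^{-2\epsilon}(d_kf)^{1/2}(2\pi)^{-n}\prod_\p\bigl(1+N\p^{-1-\epsilon}\bigr)^{-1},
\]
where $\p$ runs over the primes of $k$.
\end{lemma}

\begin{proof}
Both $\Lambda$ and $\Lambda_K(s)=s(s-1)d_K^{s/2}((2\pi)^{-s}\Gamma(s))^n\zeta_K(s)$ are entire of order one and invariant under $s\mapsto1-s$. The zeros $\rho$ of $\Lambda$ are among those of $\Lambda_K$, with multiplicity. For $1<s\leq2$, the Hadamard products give
\begin{equation}\label{eq:had}
0\leq\frac{\Lambda'}{\Lambda}(s)=\sum_\rho\Re\frac1{s-\rho}\leq\frac{\Lambda_K'}{\Lambda_K}(s)\leq\frac1{s-1}+\frac{\cL}2 .
\end{equation}
The last step uses $\zeta_K'(s)<0$ and $(\Gamma'/\Gamma)(s)-\log2\pi<-1$.

Put $s_0=1+1/(4\cL)$. For $1\leq s\leq s_0$ and $\rho\ne\beta$ we have $|s_0-\rho|\leq2|s-\rho|$, and hence $\Re(s-\rho)^{-1}\leq4\Re(s_0-\rho)^{-1}$. Applying \eqref{eq:had} at $s_0$, we get
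\[
\frac{\Lambda'}{\Lambda}(s)\leq18\cL+\frac1{s-1+\nu}\qquad(1\leq s\leq s_0).
\]
Integrate this over $[1,s_0]$, and integrate \eqref{eq:had} over $[s_0,1+\epsilon]$ if $s_0<1+\epsilon$. In either case
\[
\log\frac{\Lambda(1+\epsilon)}{\Lambda(1)}\leq\frac92+\log\frac1{2\cL\nu}+\log(4\cL)+\frac{\epsilon\cL}2,
\]
so $\Lambda(1)\gg\nu d_K^{-\epsilon/2}\Lambda(1+\epsilon)$. Since $G_\infty(1+\epsilon)^n\geq\pi^{-n}e^{-\epsilon n}\geq\pi^{-n}d_K^{-\epsilon}$, the result follows from \eqref{eq:cnf} and the Euler product of $L(1+\epsilon)$.
\end{proof}

When the root discriminant is bounded, the last two factors in Lemma \ref{lem:stark} can lose a fixed power of $d_k$. The next lemma shows that this power is less than $1/2$.

\begin{lemma}\label{lem:odlyzko}
For each $z\geq2$ there is an effective $C(z)>0$ such that every totally real field $k$ of degree $n$ satisfies
\begin{equation}\label{eq:explicit}
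4.108\,n+3.99\sum_{N\p\leq z}\frac{\log N\p}{1+N\p}\leq\log d_k+C(z).
\end{equation}
Consequently, $(2\pi)^n\prod_{N\p\leq z}(1+N\p^{-1})\ll_zd_k^{0.448}$.
\end{lemma}

\begin{proof}
Let $b>0$ and $F(x)=e^{-bx^2}/\cosh(x/2)$. The unconditional discriminant bound coming from Weil's explicit formula (see \cite[Section 2]{Odlyzko2}) is
\begin{align*}
\log d_k\geq{}&n\Bigl(\gamma+\log8\pi+\frac\pi2-\int_0^\infty\frac{1-F(x)}{2\sinh(x/2)}\,dx-\int_0^\infty\frac{1-F(x)}{2\cosh(x/2)}\,dx\Bigr)\\
&-4\int_0^\infty e^{-bx^2}dx+4\sum_\p\sum_{m\geq1}\frac{\log N\p}{1+N\p^m}\,e^{-b(m\log N\p)^2},
\end{align*}
where $\gamma$ is Euler's constant. As $b\rightarrow0$, the first two integrals tend to $\log2$ and $\pi/2-1$. So the coefficient of $n$ tends to $1+\gamma+\log4\pi=4.1082\ldots$, and a small enough $b=b(z)$ gives \eqref{eq:explicit}.

For the last assertion, multiply \eqref{eq:explicit} by $0.448$. We have $\log2\pi<0.448\cdot4.108$ and, for $q\geq2$,
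\[
(1+q)\log(1+1/q)\leq3\log(3/2)<1.22<0.448\cdot3.99\log q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $\epsilon=1/5000$ and fix $z$ with $\sum_{m>z}m^{-1-\epsilon}\leq\epsilon$. At most $n$ primes of $k$ have a given norm, so $\prod_{N\p>z}(1+N\p^{-1-\epsilon})\leq e^{\epsilon n}\leq d_K^\epsilon$. Now \eqref{eq:nu} and Lemmas \ref{lem:stark} and \ref{lem:odlyzko} give
\[
h_K^-\gg d_K^{-4\epsilon}d_k^{0.052}f^{1/2}\geq d_K^{0.026-4\epsilon}.
\]
By Proposition \ref{prop:compare}(i), $\ind\gg d_K^{0.026-5\epsilon}=d_K^{1/40}$.

(ii) The product in Lemma \ref{lem:stark} is at least $\zeta(1+\epsilon)^{-n}$, and $(d_kf)^{1/2}=(d_Kf)^{1/4}$. Apply \eqref{eq:nu} and Proposition \ref{prop:compare}(i), and replace $\epsilon$ by $\epsilon/4$.

(iii) Part (ii) gives the lower bound. By \eqref{eq:cnf} and Lemma \ref{lem:stark},
\begin{equation}\label{eq:upper}
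h_K^-\leq2w_K2^{-n}\Lambda(1+\epsilon)\ll n^2(2\pi)^{-n}(d_Kf)^{1/4}d_K^{\epsilon/2}\zeta_k(1+\epsilon).
\end{equation}
It therefore suffices to find infinitely many $K$ of degree $2n$, with $f$ bounded, that satisfy the hypothesis of Proposition \ref{prop:compare}(ii).

For $n\geq3$, let $k$ be one of the infinitely many totally real fields of degree $n$ whose normal closure has group $S_n$, and let $K=k(i)$. Then $f\leq4^n$ and $\Gal(\widetilde K/K)\simeq S_{n-1}$. We take for $\sigma$ an $(n-1)$-cycle.

For $n=2$, let $a\geq3$ be an integer, $\alpha=a+\sqrt{a^2-3}$, $k=\Q(\alpha)$, and $K=k(\sqrt{-\alpha})$. The number $\alpha$ is totally positive of norm $3$, so $K$ is a CM-field with $f\leq48$. Infinitely many $k$ occur, since each prime $p\equiv1\pmod{12}$ exactly divides some $a^2-3$. If $k\neq\Q(\sqrt3)$, then $K$ is not Galois, and we take for $\sigma$ the nontrivial element of $\Gal(\widetilde K/K)$.

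(iv) By the Golod--Shafarevich theorem with splitting conditions (see \cite[Section 5]{TV}), there are totally real Galois fields $E$ of arbitrarily large degree, all with the same root discriminant $R$, in which $11$ splits completely. Fix $y\geq R^{20}$. Fix also $D>0$ such that $11$ splits in $\Q(\sqrt D)$ and every other prime $p\leq y$ is inert. Put $F=E(\sqrt D)$ and $m=[F:\Q]$. The root discriminant of $F$ is bounded as $E$ varies.

Choose $b,c\in\cO_F$ so that $x^3-bx+c$ is the product of a linear and an irreducible quadratic factor modulo one prime above $11$, and is irreducible modulo the others. We may change $b$ and $c$ by elements of the lattice $11\cO_F\subset\R^m$. By the inequality of arithmetic and geometric means, the nonzero vectors of its dual lattice have length at least $\sqrt m/(11d_F^{1/m})$. By \cite{Banaszczyk}, the covering radius of a lattice of rank $m$ times the minimal length in its dual is $O(m)$. So we may assume that $\operatorname{Tr}_{F/\Q}(b^2+c^2)\ll m$.

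Put $a=b+11(1+b^2+c^2)$, and let $k$ be generated over $F$ by a root of $x^3-ax+c$. At every real place of $F$ we have $10(1+c^2)\leq a\leq12(1+b^2+c^2)$. Hence $k$ is totally real of degree $n=3m$, and $d_k\leq d_F^3N_{F/\Q}(4a^3)\leq e^{O(n)}$. For $K=k(i)$ we get $f\leq4^n$ and $\log d_K\ll n$.

The prime $11$ is unramified in $k$, and $k$ has exactly one prime of norm $11$. So a suitable Frobenius element at $11$, in the totally real normal closure of $k$, fixes only the identity embedding of $k$. Its extension fixing $i$ satisfies the hypothesis of Proposition \ref{prop:compare}(ii). As $F$ is Galois, $[\widetilde K:k]\leq2\cdot6^{n/3}$.

Fix $\epsilon>0$ with $d_K^{\epsilon/2}\leq e^{n/10}$ for all these fields. We estimate the Euler product of $\zeta_k(1+\epsilon)$. The primes above $11$ contribute at most $1.1^n$. Those above the other $p\leq y$ have even residue degree and contribute at most $\zeta(2)^{n/2}$. The logarithm of the remaining product is at most
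\[
[k:E]\sum_{\p\subset\cO_E,\ N\p>y}2N\p^{-1-\epsilon}.
\]
Fix $z>y$ with $2\sum_{j>z}j^{-1-\epsilon}\leq1/20$. The terms with $N\p>z$ contribute at most $n/20$. By \eqref{eq:explicit} for $E$, the other terms contribute at most $[k:E](\log d_E+C(z))/\log y\leq n/20+O(1)$. Now \eqref{eq:upper} and Proposition \ref{prop:compare}(ii) give
\[
\ind\ll n^2\Bigl(\frac{6^{1/3}\cdot2^{1/2}\cdot\zeta(2)^{1/2}\cdot1.1\cdot e^{1/5}}{2\pi}\Bigr)^nd_K^{1/4}\ll\Bigl(\frac34\Bigr)^nd_K^{1/4}.
\]
Since $n\gg\log d_K$, this proves (iv).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
As $p^{e_p-1}\mid d_K$, the product $\prod_pe_p$ is at most the number of divisors of $d_K$, which is $O_\delta(d_K^\delta)$ for every $\delta>0$. Both assertions now follow from Theorem \ref{thm:main}(i) and Hermite's theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:class}}\label{four}

We use the following Dirichlet characters.
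\begin{itemize}
\item $\lambda_d$ is the quadratic character of fundamental discriminant $d$.
\item $\chi_q$ is the quartic character of prime conductor $q\equiv5\pmod8$ with $\chi_q(2)=i$, and $\chi_{16}$ is the even quartic character of conductor $16$ with $\chi_{16}(5)=i$.
\item $\eta$ is the character of conductor $17$ with $\eta(3)=e^{2\pi i/16}$.
\item $\psi_m$ is a cubic character of conductor $m$. We normalize $\psi_m(2)=e^{2\pi i/3}$ for $m=7,9,13,19$, and $\psi_{31}(3)=e^{2\pi i/3}$.
\item $[m,r]$ is a character of conductor $m$ and order $r$, chosen to be odd when $r$ is even.
\end{itemize}
Call an odd character \emph{admissible} if its cyclic field $F$ satisfies $g_F=h_F$. We need the following published results.
\begin{itemize}
\item[(a)] There are exactly $77$ non-quadratic imaginary cyclic fields with $g_F=h_F$ (\cite[Table I]{CK}; see also \cite[Theorem 1.12(iv)]{AM}).
\item[(b)] The even fundamental discriminants $d<0$ of class number two are $-20$, $-24$, $-40$, $-52$, $-88$, $-148$, and $-232$ (Baker and Stark; see \cite[Table 1]{AM}).
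\item[(c)] The field $\Q(\zeta_m)^+$ has class number one for $m=48,63,72,88,91,104,160$ (see \cite{Linden}).
\end{itemize}
For an imaginary abelian field $K$ with character group $X$, we also use the formula
\begin{equation}\label{eq:bern}
h_K^-=W_Kw_K\prod_{\chi\in X\text{ odd}}\bigl(-\tfrac12B_{1,\chi}\bigr),
\end{equation}
where $B_{1,\chi}$ is the generalized Bernoulli number \cite[Theorem 4.17]{Washington}.

Table \ref{tab:cyclic} describes the fields in (a) by characters. It can be checked directly, as follows. The $40$ entries of its middle column belong to Yamamura's list. For the $37$ characters $\chi$ given by the last column, $\frac12B_{1,\chi}$ is a root of unity, except that it is $1+i$ times a root of unity for the six quartic characters ramified at three primes. Formula \eqref{eq:bern}, with $W_F=1$ for cyclic $F$, and the known class numbers of the real subfields (\cite{Gras}, \cite{Linden}) then give $g_F=h_F$. Since the table has $77$ entries, it is complete by (a).

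We first treat the non-cyclic fields of $2$-power degree.

\begin{proposition}\label{prop:two}
The non-cyclic imaginary abelian fields $K$ of $2$-power degree with $\Po(K)=\Cl(K)\neq1$ are the $21$ fields in Table \ref{tab:two}.
\end{proposition}

\begin{proof}
Let $K$ be such a field. Then $g_K=h_K$, so every odd character in $X$ is admissible by Lemma \ref{lem:artin}(i). By Theorem \ref{thm:crit}, $D_p=\widetilde G$ for some prime $p$. The quotient of $\widetilde G$ by the inertia group at $p$ is then cyclic, and it is dual to $\prod_{q\neq p}X_q$. As $g_K>1$, exactly two primes $p$ and $q$ ramify, and $\widetilde X=X_p\times X_q\neq X$.

Suppose that $X$ contains every quadratic character in $\widetilde X$. The odd characters generate $X$, so one of them has its two components outside $X$. Both components have order at least $4$. By Table \ref{tab:cyclic}, $X$ then contains $\chi_5\chi_{16}$, $\chi_5\eta^{-4}$, or $\chi_5\eta^{-2}$. The product of this character with $\lambda_5\in X$ is odd and not admissible, a contradiction.

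Hence $\widetilde X$ has larger rank than $X$, and so has rank at least $3$. This forces $p=2$ and
\[
X_2=\langle\omega\rangle\times\langle\theta\rangle,\qquad \omega=\lambda_{-4},\qquad \theta\text{ even of order }2^a\geq2 .
\]
Since $2$ is inert in the quadratic field of conductor $q$, we have $q\equiv\pm3\pmod8$. Thus $X_q=\langle\xi\rangle$, where $\xi=\lambda_{-q}$ if $q\equiv3\pmod 8$, and $\xi\in\{\lambda_q,\chi_q\}$ if $q\equiv5\pmod 8$. From $\widetilde X=XX_q$ we get $g_K\in\{2,4\}$.

By (b) and Table \ref{tab:cyclic}, the admissible characters of $2$-power order ramified exactly at $2$ and one odd prime are, up to Galois conjugacy,
\begin{equation}\label{eq:mixed}
\begin{gathered}
\lambda_{-20},\ \lambda_{-24},\ \lambda_{-40},\ \lambda_{-52},\ \lambda_{-88},\ \lambda_{-148},\ \lambda_{-232},\\
\lambda_{-3}\chi_{16},\ \lambda_{-20}\chi_{16},\ \lambda_8\chi_5,\ \lambda_8\chi_{13},\ \chi_5\chi_{16}.
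\end{gathered}
\end{equation}

\noindent\emph{Case 1.} Let $g_K=2$. Then $X=\langle\omega\xi^u,\theta\xi^v,\xi^2\rangle$ with $(u,v)\in\{(0,1),(1,1),(1,0)\}$. If $\xi$ is odd, the pair $(1,0)$ gives a real field and is excluded. If $\xi$ is quartic, then $\theta\xi$ and $\theta\xi^{-1}$ are both admissible, so $a=1$ by \eqref{eq:mixed}. This leaves the groups in the first seven rows of Table \ref{tab:two}. Their odd characters are shown in the third column. Comparing them with \eqref{eq:mixed} gives exactly the pairs $(a,q)$ in the fourth column.

\noindent\emph{Case 2.} Let $g_K=4$. Then $X$ is the graph of a surjection from $X_2$ onto $X_q=\langle\chi_q\rangle$. So $a\geq2$, and $X$ contains one of $\theta\chi_q^{\pm1}$. By \eqref{eq:mixed}, $X$ is generated by $\chi_5\chi_{16}$ and one of $\omega$, $\omega\lambda_5$. These are the last two rows.

Conversely, let $K$ be in Table \ref{tab:two}. All its odd characters are admissible, and $2$ has only one prime above it in $\Gamma_K$. By Theorem \ref{thm:crit}, it remains to show that $g_K=h_K$.

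For the $2$-part we use a standard argument from the theory of central extensions. Let $H$ be the Hilbert $2$-class field of $K$ and $\mathcal G=\Gal(H/\Q)$. A decomposition group at $2$ surjects onto $\mathcal G^{\rm ab}=\widetilde G$, so it equals the $2$-group $\mathcal G$. Its inertia subgroup therefore contains the commutator subgroup $\mathcal G'$. But $\mathcal G'\subseteq\Gal(H/K)$, and $H/K$ is unramified. Hence $\mathcal G'=1$ and $H=\Gamma_K$.

An odd prime dividing $h_K$ would divide the class number of a cyclic subfield, since it is prime to $[K:\Q]$. The imaginary cyclic subfields have $2$-power class number, because their characters are admissible. The real ones are $\Q(\sqrt{58})$ and $\Q(\sqrt{74})$, of class number $2$, or have conductor dividing $48$, $88$, $104$, or $160$. The latter have $2$-power class number by (c) and Lemma \ref{lem:artin}(i). Thus $h_K=g_K$.
\end{proof}

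\begin{remark}
Ten of these fields are bi-quadratic. With the $47$ bi-quadratic fields of class number one, this recovers the count $57$ in \cite[Theorem 1.12(ii)]{AM}. The printed list \cite[Table 4]{AM} contains $\Q(\sqrt{-2},\sqrt{-37})$ twice and omits $\Q(\sqrt{-1},\sqrt{-22})$.
\end{remark}

\begin{proposition}\label{prop:twelve}
The non-cyclic imaginary abelian fields $K$ with $\Po(K)=\Cl(K)\neq1$ whose degree is not a power of $2$ are the four fields in Table \ref{tab:twelve}.
\end{proposition}

\begin{proof}
Let $K$ be such a field. Write $X=Y\times Z$, where $Y$ is a $2$-group and $Z\neq1$ has odd order. For each odd $\alpha\in Y$ and each $\psi\neq1$ in $Z$, the character $\alpha\psi$ is admissible. So the pair $(\psi,\alpha)$ occurs in Table \ref{tab:cyclic}, up to conjugacy. In particular, $\psi$ has prime power order. It is ramified at no more than two primes, and at only one prime unless it is cubic.

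Suppose that $Z$ has a subgroup $V\simeq(\Z/\ell\Z)^2$. The field of $V$ is ramified at two or more primes, and each of them ramifies in $\ell$ of its $\ell+1$ subfields of degree $\ell$. Some of these subfields must then be ramified at two primes, so $\ell=3$. Three ramified primes would give $3\cdot3\leq2\cdot4$, which is false. Hence $V=\langle\psi_m,\psi_{m'}\rangle$ for coprime prime powers $m,m'$. The table now forces $V=\langle\psi_7,\psi_9\rangle$ and $Y=\langle\lambda_{-3}\rangle$. So $Z$ is a $3$-group with $3$-torsion subgroup $V$. It has no element $\psi$ of order $9$, since $\psi\psi_7$ or $\psi\psi_9$ would be ramified at two primes. Thus $Z=V$ and $h_K=g_K=1$, a contradiction.

Therefore $Z=\langle\psi\rangle$ is cyclic and $Y$ is not.

\noindent\emph{Case 1.} Let $g_K$ be even. By Lemma \ref{lem:artin}(iii) and Proposition \ref{prop:two}, $Y$ is in Table \ref{tab:two}, so it contains a character from \eqref{eq:mixed}. The only pairs in Table \ref{tab:cyclic} with $\psi\neq1$ and $\alpha$ in \eqref{eq:mixed} are $(\psi_9,\lambda_{-24})$ and $(\psi_{13},\lambda_{-52})$. The pairs $(\psi_9,\lambda_{-8})$ and $(\psi_{13},\lambda_{-4})$ do not occur. This leaves the first two fields of Table \ref{tab:twelve}.

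\noindent\emph{Case 2.} Let $g_K$ be odd. As $g_K>1$, the character $\psi$ is ramified at two primes. The odd characters of $Y$ generate a non-cyclic group, so up to conjugacy $\psi$ is $\psi_7\psi_9$, $\psi_7\psi_{13}$, or $\psi_7\bar\psi_{13}$. In the last case $Y=\langle\lambda_{-91},\chi_{13}\rangle$ contains $\lambda_{-7}$, which is not paired with $\psi$. The other two cases give the last two fields of Table \ref{tab:twelve}.

Conversely, let $K$ be in Table \ref{tab:twelve}, and put $F=K^{(2)}$ and $C=K^{(3)}$. The field $F$ is in Table \ref{tab:two} or has class number one, so $g_F=h_F$. Let $k_1,k_2$ be its imaginary quadratic subfields. The fields $k_jC$ are in Table \ref{tab:cyclic}, so $h_{k_jC}=g_{k_j}g_C=h_{k_j}h_C$.

The cubic extensions $K/F$ and $k_jC/k_j$ add no roots of unity. They also preserve the Hasse unit index. Indeed, that index is $2$ exactly when $u/\bar u$ is not the square of a root of unity for some unit $u$, and this property is preserved by inclusion and by a norm of odd degree. Hence \eqref{eq:bern} gives
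\[
h_K^-=h_F^-\cdot\frac{h^-_{k_1C}}{h_{k_1}}\cdot\frac{h^-_{k_2C}}{h_{k_2}}=h_F^- .
\]
By (c) and Lemma \ref{lem:artin}(i), $h_{K^+}=g_{K^+}=h_{F^+}g_C$. So $h_K=h_Fg_C=g_K$, and Theorem \ref{thm:crit} gives $\Po(K)=\Cl(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The $172$ fields of class number one satisfy $\Po(K)=\Cl(K)$ trivially. Let $h_K>1$. For cyclic $K$, Theorem \ref{thm:crit} reduces the condition to $g_K=h_K$. Table \ref{tab:cyclic} gives $37$ non-quadratic fields. Weinberger's theorem and Theorem \ref{thm:CT} give $65-9=56$ quadratic fields. Propositions \ref{prop:two} and \ref{prop:twelve} give $21+4$ non-cyclic fields. The total is $172+56+37+25=290$.
\end{proof}

\clearpage
\section{Tables}\label{five}

\begin{table}[!h]
\small\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|>{\raggedright\arraybackslash}p{5cm}|>{\raggedright\arraybackslash}p{7.3cm}|}
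\hline
$\psi$ & $\alpha$ with $h_K=1$ & $\alpha$ with $h_K>1$\\ \hline\hline
$1$ & $\chi_5$, $\chi_{13}$, $\chi_{29}$, $\chi_{37}$, $\chi_{53}$, $\chi_{61}$, $\lambda_{-4}\chi_{16}$, $[32,8]$, $[41,8]$, $\eta$
& $\lambda_8\chi_5$, $\lambda_{12}\chi_5$, $\lambda_{13}\chi_5$, $\lambda_{17}\chi_5$, $\lambda_{21}\chi_5$, $\lambda_{24}\chi_5$, $\lambda_{28}\chi_5$, $\lambda_5\chi_{13}$, $\lambda_8\chi_{13}$, $\lambda_{-3}\chi_{16}$, $\lambda_{-20}\chi_{16}$, $\lambda_{-7}\eta^4$, $\lambda_{-15}\eta^4$, $\chi_5\chi_{16}$, $\chi_5\eta^{-4}$, $\lambda_{-3}\chi_5\bar\chi_{13}$, $\lambda_{-3}\eta^2$, $\chi_5\eta^{-2}$\\ \hline
$\psi_7$ & $\lambda_{-3}$, $\lambda_{-4}$, $\lambda_{-7}$, $\lambda_{-8}$, $\lambda_{-11}$, $\chi_5$ & $\lambda_{-15}$, $\lambda_{-35}$, $\lambda_{-84}$\\
$\psi_9$ & $\lambda_{-3}$, $\lambda_{-4}$, $\lambda_{-7}$, $\chi_5$ & $\lambda_{-15}$, $\lambda_{-24}$\\
$\psi_{13}$ & $\lambda_{-3}$, $\lambda_{-7}$, $\lambda_{-8}$, $\chi_{13}$ & $\lambda_{-52}$\\
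$\psi_{19}$ & $\lambda_{-4}$, $\lambda_{-19}$ & \\
$\psi_{31}$ & $\lambda_{-3}$ & \\
$\psi_{37}$ & $\chi_{37}$ & \\
$\psi_{43}$ & $\lambda_{-3}$, $\lambda_{-43}$ & \\
$\psi_{61}$ & $\chi_{61}$ & \\
$\psi_{67}$ & $\lambda_{-67}$ & \\ \hline
$\psi_7\psi_9$ & & $\lambda_{-3}$, $\lambda_{-7}$\\
$\psi_7\psi_{13}$ & & $\lambda_{-7}$, $\lambda_{-91}$\\
$\psi_7\bar\psi_{13}$ & & $\lambda_{-91}$, $\chi_{13}$\\
$\psi_7\bar\psi_9$, $\psi_9\bar\psi_{13}$ & & $\lambda_{-3}$\\
$\psi_7\psi_{19}$, $\psi_7\psi_{31}$ & & $\lambda_{-7}$\\
$\psi_9\bar\psi_{19}$, $\psi_{13}\bar\psi_{19}$ & & $\lambda_{-19}$\\ \hline
$[11,5]$ & $\lambda_{-3}$, $\lambda_{-4}$, $\lambda_{-11}$ & \\
$[25,5]$ & $\chi_5$ & $\lambda_{-15}$\\
$[43,7]$ & $\lambda_{-43}$ & \\
$[49,7]$ & $\lambda_{-7}$ & \\
$[19,9]$ & $\lambda_{-19}$ & \\
$[27,9]$ & $\lambda_{-3}$ & \\ \hline
\end{tabular}
\medskip
\caption{The $77$ non-quadratic imaginary cyclic fields $K$ with $g_K=h_K$. The character group of $K$ is $\langle\alpha\psi\rangle$.}\label{tab:cyclic}
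\end{table}

\begin{table}[!h]
\small\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|l|l|c|}
\hline
$\xi$ & $X$ & odd characters & $(a,q)$ & $h_K$\\ \hline\hline
$\lambda_{-q}$ & $\langle\omega,\theta\xi\rangle$ & $\omega\theta^{2j}$, $\theta^{2j+1}\xi$ & $(1,3),(1,11),(2,3)$ & $2$\\
$\lambda_{-q}$ & $\langle\omega\xi,\theta\xi\rangle$ & $\omega\theta^{2j+1}$, $\theta^{2j+1}\xi$ & $(1,3),(1,11),(2,3)$ & $2$\\ \hline
$\lambda_q$ & $\langle\omega,\theta\xi\rangle$ & $\omega\theta^{2j}$, $\omega\theta^{2j+1}\xi$ & $(1,5),(1,29),(2,5)$ & $2$\\
$\lambda_q$ & $\langle\omega\xi,\theta\xi\rangle$ & $\omega\theta^{2j+1}$, $\omega\theta^{2j}\xi$ & $(1,5),(1,13),(1,37),(2,5),(3,5)$ & $2$\\
$\lambda_q$ & $\langle\omega\xi,\theta\rangle$ & $\omega\theta^j\xi$ & $(1,5),(2,5)$ & $2$\\ \hline
$\chi_q$ & $\langle\omega,\lambda_8\xi\rangle$ & $\lambda_{-4}$, $\lambda_{-4q}$, $\lambda_8\xi^{\pm1}$ & $(1,5),(1,13)$ & $2$\\
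$\chi_q$ & $\langle\omega\xi,\lambda_8\xi\rangle$ & $\lambda_{-8}$, $\lambda_{-8q}$, $\lambda_8\xi^{\pm1}$ & $(1,5)$ & $2$\\ \hline
$\chi_5$ & $\langle\lambda_{-4},\chi_5\chi_{16}\rangle$ & $\lambda_{-4}$, $\lambda_{-40}$, $(\chi_5\chi_{16})^{\pm1}$ & $(2,5)$ & $4$\\
$\chi_5$ & $\langle\lambda_{-20},\chi_5\chi_{16}\rangle$ & $\lambda_{-8}$, $\lambda_{-20}$, $(\chi_5\chi_{16})^{\pm1}$ & $(2,5)$ & $4$\\ \hline
\end{tabular}
\medskip
\caption{The $21$ non-cyclic imaginary abelian fields of $2$-power degree with $\Po(K)=\Cl(K)\neq1$. Here $\omega=\lambda_{-4}$, $\theta$ is even of conductor $2^{a+2}$, and $j\in\Z$.}\label{tab:two}
\end{table}

\begin{table}[!h]
\small\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
$X$ & conductor & $h_K$\\ \hline\hline
$\langle\lambda_{-4},\lambda_{-24},\psi_9\rangle$ & $72$ & $2$\\
$\langle\lambda_{-8},\lambda_{-52},\psi_{13}\rangle$ & $104$ & $2$\\
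$\langle\lambda_{-3},\lambda_{-7},\psi_7\psi_9\rangle$ & $63$ & $3$\\
$\langle\lambda_{-7},\lambda_{-91},\psi_7\psi_{13}\rangle$ & $91$ & $3$\\ \hline
\end{tabular}
\medskip
\caption{The other four non-cyclic imaginary abelian fields with $\Po(K)=\Cl(K)\neq1$. All have degree $12$.}\label{tab:twelve}
\end{table}

\clearpage
\begin{thebibliography}{99}

\bibitem{AM} A. Akbary and A. Maarefparvar, \emph{Number fields with large P\'olya groups}, arXiv:2508.11125 (2025).

\bibitem{Banaszczyk} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.

\bibitem{Banks} W. D. Banks, \emph{Landau--Siegel zeros over a base field and effective Brauer--Siegel}, arXiv:2610.31402 (2026).

\bibitem{CH} J.-L. Chabert and E. Halberstadt, \emph{From P\'olya fields to P\'olya groups (II): Non-Galois number fields}, J. Number Theory \textbf{220} (2021), 295--319.

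\bibitem{CK} K.-Y. Chang and S.-H. Kwon, \emph{The imaginary abelian number fields with class numbers equal to their genus class numbers}, J. Th\'eor. Nombres Bordeaux \textbf{12} (2000), 349--365.

\bibitem{Chowla} S. Chowla, \emph{An extension of Heilbronn's class-number theorem}, Quart. J. Math. \textbf{5} (1934), 304--307.

\bibitem{CT} Cureton and Thorner, preprint on the quasi-Riemann hypothesis for Dedekind zeta functions, version 2, October 2026. The statement used here is as quoted in \cite{Banks} and \cite{Liu}.

\bibitem{Emmelin} \'E. Emmelin, \emph{A note on P\'olya groups}, arXiv:2302.07977 (2023).

\bibitem{Gras} M.-N. Gras, \emph{M\'ethodes et algorithmes pour le calcul num\'erique du nombre de classes et des unit\'es des extensions cubiques cycliques de $\Q$}, J. Reine Angew. Math. \textbf{277} (1975), 89--116.

\bibitem{GW} K. W. Gruenberg and A. Weiss, \emph{Capitulation and transfer kernels}, J. Th\'eor. Nombres Bordeaux \textbf{12} (2000), 219--226.

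\bibitem{Linden} F. J. van der Linden, \emph{Class number computations of real abelian number fields}, Math. Comp. \textbf{39} (1982), 693--707.

\bibitem{Liu} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835 (2026).

\bibitem{Louboutin} S. Louboutin, \emph{A finiteness theorem for imaginary abelian number fields}, Manuscripta Math. \textbf{91} (1996), 343--352.

\bibitem{Murty} V. K. Murty, \emph{Stark zeros in certain towers of fields}, Math. Res. Lett. \textbf{6} (1999), 511--519.

\bibitem{Odlyzko1} A. M. Odlyzko, \emph{Some analytic estimates of class numbers and discriminants}, Invent. Math. \textbf{29} (1975), 275--286.

\bibitem{Odlyzko2} A. M. Odlyzko, \emph{Bounds for discriminants and related estimates for class numbers, regulators and zeros of zeta functions: a survey of recent results}, S\'em. Th\'eor. Nombres Bordeaux (2) \textbf{2} (1990), 119--141.

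\bibitem{Stark} H. M. Stark, \emph{Some effective cases of the Brauer--Siegel theorem}, Invent. Math. \textbf{23} (1974), 135--152.

\bibitem{Suzuki} H. Suzuki, \emph{A generalization of Hilbert's Theorem 94}, Nagoya Math. J. \textbf{121} (1991), 161--169.

\bibitem{TV} M. A. Tsfasman and S. G. Vl\u{a}du\c{t}, \emph{Infinite global fields and the generalized Brauer--Siegel theorem}, Mosc. Math. J. \textbf{2} (2002), 329--402.

\bibitem{Washington} L. C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, New York, 1997.

\bibitem{Weinberger} P. J. Weinberger, \emph{Exponents of the class groups of complex quadratic fields}, Acta Arith. \textbf{22} (1973), 117--124.

\bibitem{Yamamura} K. Yamamura, \emph{The determination of the imaginary abelian number fields with class number one}, Math. Comp. \textbf{62} (1994), 899--921.

\bibitem{Zantema} H. Zantema, \emph{Integer valued polynomials over a number field}, Manuscripta Math. \textbf{40} (1982), 155--203.

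\end{thebibliography}

\end{document}
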